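\documentclass[draftclsnofoot,onecolumn]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage{cite}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\set}[1]{\mathcal{#1}}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Entr}{H}
\DeclareMathOperator{\Info}{I}
\DeclareMathOperator{\KL}{D}
\newcommand{\RD}{\mathrm{R}_{d,D}}
\newcommand{\eH}{\hat{\mathrm{H}}}
\newcommand{\eI}{\hat{\mathrm{I}}}
\newcommand{\eD}{\hat{\Delta}}
\newcommand{\Pn}{P_{XY}^{\times n}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{Guessing Based on Compressed Side Information:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Graczyk, Lapidoth, Merhav, and Pfister determined the exponential growth
rate of the moments of the number of guesses needed to approximate a
source sequence, given a rate-limited description of a correlated
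sequence. A short, self-contained proof of their theorem is presented.
The direct part uses one universal list twice. The converse rests on the
chain rule, applied to the two sequences jointly.
\end{abstract}

\begin{IEEEkeywords}
Compression, Guessing, Method of Types, Side Information.
\end{IEEEkeywords}

\section{Introduction}

The theorem of Graczyk, Lapidoth, Merhav, and Pfister \cite{GLMP} joins
two classical themes: guessing, and source coding with a helper. A
guesser receives $nR$ bits about a sequence $Y^n$ and then proposes
approximations of a correlated sequence $X^n$ until one of them is good
enough. The theorem gives the best exponent of the $\rho$-th moment of
the number of proposals.

The study of guessing began with Massey \cite{Massey} and Ar{\i}kan
\cite{Arikan}. For a sequence that is independent and identically
distributed (IID) according to $P_X$ and must be identified exactly,
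Ar{\i}kan found the exponent to be $\rho$ times the R\'enyi entropy of
order $1/(1+\rho)$. When any guess within distortion $D$ is accepted,
Ar{\i}kan and Merhav \cite{ArikanMerhav} obtained
\begin{equation}
  \sup_{Q_X}\Big(\rho\RD(Q_X)-\KL(Q_X\|P_X)\Big),
\end{equation}
where $\RD$ is the rate-distortion function. A helper who sees $X^n$
itself was added in \cite{GraLap}, and one who sees only $Y^n$ in
\cite{GLMP}. The result of \cite{GLMP} is Theorem~\ref{thm:main} below.

We prove this theorem from basic properties of entropy, Jensen's
inequality, and the textbook estimates on the number and size of type
classes. The argument is simpler than that of \cite{GLMP}, the only other
proof known to us, in two respects.\footnote{Comparisons and numbered
references pertain to the arXiv version of \cite{GLMP}.}
\begin{enumerate}
\item The direct part of \cite{GLMP} builds separate codebooks for the
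  different types using two covering lemmas, reveals the joint type to the
  guesser, and appeals to continuity to pass from types to distributions
  and from rates below $R$ to $R$. Here one list construction serves all
  types and both parties (Lemma~\ref{lem:list}), and no type is described
  or revealed. Distributions are converted to sequences by a single
  compactness argument (Lemma~\ref{lem:good}). It needs no continuity
  property of the rate-distortion function or of the exponent, and no
  cardinality bound on the auxiliary variable.

\item The converse of \cite{GLMP} starts from the information that the
  successful guess carries about $X^n$. To bring the past of $Y^n$ into
  the conditioning, it solves $n$ auxiliary rate-distortion problems and
  adjoins a second reconstruction sequence. We start from the information
  about the \emph{pair} $(X^n,Y^n)$. The chain rule then supplies the
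  conditioning, and that construction disappears. We also omit the past
  of $X^n$ from the auxiliary variable. Its law is therefore fixed before
  the conditional law of $X$ is chosen, which is the order that the
  theorem requires.
\end{enumerate}

Several ingredients are borrowed. The plan of covering twice, and the
change of measure to a source that depends on the helper's message, come
from \cite{GLMP}. Lemma~\ref{lem:list} combines the usual random-coding
proof of type covering \cite{Berger}, \cite[Lemma~9.1]{CK} with the
universal guessing distribution of Merhav and Cohen \cite{MerhavCohen},
which was applied to lossy problems in \cite{CohenMerhav,MahmoodWagner};
a universal list for lossy guessing already appears in
\cite{ArikanMerhav}. Interlacing lists to make up for missing bits of help
is the idea behind \cite[Lemma~5]{BHL}. The bound \eqref{eq:harmonic} on
the entropy of a guessing index is in essence Ar{\i}kan's \cite{Arikan};
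see also \cite[Lemma~3]{GLMP}.

An auxiliary variable made of the message and the helper's past
observations is familiar from source coding with a helper
\cite{Wyner,AhlswedeKorner}, and we claim no novelty for it. The closest
later work is that of Wu and Joudeh \cite{WuJoudeh}, who adapted the
converse of \cite{GLMP}, with a differently constructed test source, to
the error exponent of remote source coding under logarithmic loss. In
their problem a conditional entropy takes the place of the rate-distortion
function, and there is no reconstruction sequence.

\section{Problem Statement and Notation}

Let $\set X$, $\set Y$, and $\hat{\set X}$ be finite sets, and let the
pairs $(X_1,Y_1),\ldots,(X_n,Y_n)$ be IID according to a probability mass
function (PMF) $P_{XY}$. Logarithms are to base two. Fix $R\ge0$,
$\rho>0$, $D>0$, and $d\colon\set X\times\hat{\set X}\to\mathbb R_{\ge0}$,
and write
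\begin{equation}
  \bar d(x^n,\hat x^n)\triangleq\frac1n\sum_{i=1}^n d(x_i,\hat x_i).
\end{equation}
As in \cite{GLMP}, every $x^n$ is assumed to lie within distortion $D$ of
some $\hat x^n$. Equivalently,
\begin{equation}\label{eq:feasible}
  \min_{\hat x\in\hat{\set X}}d(x,\hat x)\le D
  \qquad\text{for every }x\in\set X.
\end{equation}

A \emph{helper} is a map $f_n\colon\set Y^n\to\{0,1\}^{\lfloor nR\rfloor}$.%
\footnote{Rounding up instead changes nothing: by alternating between two
lists of guesses, the guesser can forgo one bit of help at the cost of a
factor $2^\rho$ in the moment.}
A \emph{guessing strategy} $\set G_n$ assigns to each message $m$ an
ordering $\set G_n(1|m),\set G_n(2|m),\ldots$ of $\hat{\set X}^n$. The
number of guesses it spends on $x^n$ is
\begin{equation}
  G_n(x^n|m)\triangleq
  \min\big\{k\ge1\colon\bar d\big(x^n,\set G_n(k|m)\big)\le D\big\}.
\end{equation}
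Any list of guesses can be turned into an ordering, without delaying
success, by deleting repetitions and appending the missing sequences. The
quantity of interest is
\begin{equation}
  \mu_n\triangleq\min_{f_n}\min_{\set G_n}
  \E\big[G_n\big(X^n\big|f_n(Y^n)\big)^\rho\big].
\end{equation}

For a finite set $\set U$ and a PMF $Q_{XYU}=Q_YQ_{U|Y}Q_{X|YU}$ on
$\set X\times\set Y\times\set U$, define
\begin{equation}\label{eq:rd}
  \RD(Q_{X|U})\triangleq
  \min_{Q_{\hat X|XU}\colon\E[d(X,\hat X)]\le D}\Info(X;\hat X\mid U),
\end{equation}
where $(X,U)\sim Q_{XU}$, and
\begin{align}
  \Delta(Q_{XYU})&\triangleq\KL(Q_{XYU}\|P_{XY}Q_{U|Y})\nonumber\\
  &=\E\left[\log\frac{Q_Y(Y)\,Q_{X|YU}(X|Y,U)}{P_{XY}(X,Y)}\right]
    \label{eq:delta1}\\
  &=\E\left[\log\frac1{P_{XY}(X,Y)}\right]-\Entr(Y)-\Entr(X\mid Y,U),
    \label{eq:delta2}
\end{align}
where $(X,Y,U)\sim Q_{XYU}$. By \eqref{eq:delta2}, $\Delta$ is finite and
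continuous on the closed set of PMFs whose $(X,Y)$-marginal vanishes
wherever $P_{XY}$ does.

\begin{theorem}[{\cite[Theorem 1]{GLMP}}]\label{thm:main}
As $n\to\infty$, the sequence $\frac1n\log\mu_n$ converges to
\begin{equation}\label{eq:theta}
  \Theta\triangleq\sup_{Q_Y}\ \inf_{Q_{U|Y}\colon\Info(Y;U)\le R}\
  \sup_{Q_{X|YU}}\Big(\rho\RD(Q_{X|U})-\Delta(Q_{XYU})\Big),
\end{equation}
where the infimum is also over the finite set $\set U$.
\end{theorem}

Note that $\Theta$ is finite: the objective never exceeds
$\rho\log|\set X|$, and it is nonnegative when $Q_Y=P_Y$ and
$Q_{X|YU}=P_{X|Y}$.

\begin{remark}
The proof covers $R=0$, zeros in $P_{XY}$, and equality in
\eqref{eq:feasible} without separate treatment. The bound on $|\set U|$ in
\cite[Remark~1]{GLMP} is not part of the theorem, and it is neither used
nor reproved here.
\end{remark}

\section{Achievability}

This section establishes that, for every $\epsilon>0$,
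\begin{equation}\label{eq:direct}
  \limsup_{n\to\infty}\frac1n\log\mu_n\le\Theta+(1+4\rho)\epsilon.
\end{equation}

We write $\eH$, $\eI$, and $\eD$ for entropy, mutual information, and
$\Delta$ evaluated at the joint type (empirical distribution) of the
sequences in their arguments. For $a^n\in\set A^n$ and $c^n\in\set C^n$,
let $\set T(a^n|c^n)$ be the set of sequences in $\set A^n$ that have the
same joint type with $c^n$ as $a^n$ has. For fixed $c^n$, these sets
partition $\set A^n$ into at most $(n+1)^{|\set A||\set C|}$ classes, and
\begin{equation}\label{eq:size}
  (n+1)^{-|\set A||\set C|}\,2^{n\eH(a^n|c^n)}
  \le|\set T(a^n|c^n)|\le2^{n\eH(a^n|c^n)}
\end{equation}
\cite[Lemmas 2.2 and 2.5]{CK}. Summing class by class gives
\begin{equation}\label{eq:kraft}
  \sum_{a^n\in\set A^n}2^{-n\eH(a^n|c^n)}\le(n+1)^{|\set A||\set C|}.
\end{equation}
The conditioning sequence may be a pair of sequences, or it may be absent
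($|\set C|=1$).

The scheme uses two lemmas. The first, proved in Appendix~\ref{app:list},
provides the lists.

\begin{lemma}[Universal list]\label{lem:list}
Fix finite sets $\set A,\set B,\set C$ and $\epsilon>0$. For all large $n$
and every $c^n\in\set C^n$ there is a list $b^n(1),b^n(2),\ldots$ of
elements of $\set B^n$ with the following property: for every
$(a^n,b^n)\in\set A^n\times\set B^n$,
\begin{equation}
  b^n(k)\in\set T(b^n|a^n,c^n)\quad\text{for some}\quad
  k\le2^{n(\eI(a^n;b^n|c^n)+\epsilon)}.
\end{equation}
\end{lemma}

The second, proved in Appendix~\ref{app:good}, restates \eqref{eq:theta}
for individual sequences. Call $u^n$ \emph{good for} $y^n$ if
\begin{equation}\label{eq:good1}
  \eI(y^n;u^n)\le R+\epsilon
\end{equation}
and if, for every $x^n$ with $\Pn(x^n,y^n)>0$, some $\hat x^n$ satisfies
\begin{equation}\label{eq:good2}
  \bar d(x^n,\hat x^n)\le D\quad\text{and}\quad
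  \rho\,\eI(x^n;\hat x^n|u^n)\le\Theta+\epsilon+\eD(x^n,y^n,u^n).
\end{equation}
These conditions are invariant under a common permutation of the
coordinates, so goodness depends only on the joint type of $(y^n,u^n)$.

\begin{lemma}[Good descriptions]\label{lem:good}
For every $\epsilon>0$ there is a finite set $\set U$ such that, for all
large $n$, every $y^n\in\set Y^n$ has a good $u^n\in\set U^n$.
\end{lemma}

\begin{IEEEproof}[Proof of \eqref{eq:direct}]
Take $\set U$ from Lemma~\ref{lem:good}, and let $n$ be large.

To construct the helper, apply Lemma~\ref{lem:list} with $\set A=\set Y$,
$\set B=\set U$, and no conditioning. This yields a list
$u^n(1),u^n(2),\ldots$ in which every $y^n$ finds a good entry at some
position
\begin{equation}\label{eq:index}
  j(y^n)\le2^{n(R+2\epsilon)}.
\end{equation}
The helper sends $j(y^n)$ modulo $2^{\lfloor nR\rfloor}$. Among the
positions allowed by \eqref{eq:index}, at most
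$\lceil2^{2n\epsilon+1}\rceil\le2^{3n\epsilon}$ agree with any given
message.

For each position $j$ that agrees with the message, the guesser takes the
list that Lemma~\ref{lem:list} provides for $\set A=\set X$,
$\set B=\hat{\set X}$, and $c^n=u^n(j)$. It tries the first entries of all
these lists, then their second entries, and so on.

Suppose that $\Pn(x^n,y^n)>0$. Put $u^n=u^n(j(y^n))$, and let $\hat x^n$
be as in \eqref{eq:good2}. Every element of $\set T(\hat x^n|x^n,u^n)$ is
within distortion $D$ of $x^n$, and the list belonging to $u^n$ contains
one of them among its first $2^{n(\eI(x^n;\hat x^n|u^n)+\epsilon)}$
entries. Hence
\begin{equation}\label{eq:pointwise}
  G_n\big(x^n\big|f_n(y^n)\big)^\rho
  \le2^{n\rho(\eI(x^n;\hat x^n|u^n)+4\epsilon)}
  \le2^{n(\Theta+(1+4\rho)\epsilon)}\,2^{n\eD(x^n,y^n,u^n)}.
\end{equation}
Summing over the pairs of positive probability, with $u^n$ depending on
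$y^n$ as above,
\begin{align}
  2^{-n(\Theta+(1+4\rho)\epsilon)}\mu_n
  &\stackrel{(a)}{\le}\sum_{x^n,y^n}\Pn(x^n,y^n)\,2^{n\eD(x^n,y^n,u^n)}\\
  &\stackrel{(b)}{=}\sum_{x^n,y^n}2^{-n\eH(y^n)}\,2^{-n\eH(x^n|y^n,u^n)}\\
  &\stackrel{(c)}{\le}(n+1)^{|\set X||\set Y||\set U|+|\set Y|},
\end{align}
where (a) is \eqref{eq:pointwise}; (b) is \eqref{eq:delta2} at the joint
type of $(x^n,y^n,u^n)$; and (c) applies \eqref{eq:kraft} first to the sum
over $x^n$ and then to the sum over $y^n$. Since $\set U$ does not depend
on $n$, \eqref{eq:direct} follows.
\end{IEEEproof}

\section{Converse}

This section establishes that, for every $n$,
\begin{equation}\label{eq:converse}
  \mu_n\ge\frac{2^{n\Theta}}{\big(1+n\ln|\hat{\set X}|\big)^\rho}.
\end{equation}
Together with \eqref{eq:direct}, this proves Theorem~\ref{thm:main}.

\begin{IEEEproof}[Proof of \eqref{eq:converse}]
Let $f_n$ and $\set G_n$ achieve $\mu_n$, and fix any $Q_Y$. We run this
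scheme on a test source, to which all expectations and information
quantities below refer.

Draw $Y^n$ IID according to $Q_Y$, let $T$ be uniform over
$\{1,\ldots,n\}$ and independent of the test source, and set
\begin{equation}
  M\triangleq f_n(Y^n),\qquad U_i\triangleq(i,M,Y^{i-1}).
\end{equation}
The variable $U_T$ takes finitely many values, and the PMF of $(Y_T,U_T)$
has the form $Q_YQ_{U|Y}$. This $Q_{U|Y}$ is admissible in
\eqref{eq:theta}, because
\begin{equation}\label{eq:rate}
  \Info(Y_T;U_T)
  =\frac1n\sum_{i=1}^n\Big(\Entr(Y_i)-\Entr(Y_i\mid M,Y^{i-1})\Big)
  =\frac1n\Info(Y^n;M)\le R.
\end{equation}

With $Q_{U|Y}$ now fixed, choose any $Q_{X|YU}$ for which
$\Delta(Q_{XYU})$ is finite. Given $Y^n$, which determines
$U_1,\ldots,U_n$, draw $X_1,\ldots,X_n$ independently with
$X_i\sim Q_{X|YU}(\cdot|Y_i,U_i)$. Then $(X_T,Y_T,U_T)\sim Q_{XYU}$, and
the PMF of the test source is
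\begin{equation}
  Q_{X^nY^n}(x^n,y^n)=\prod_{i=1}^nQ_Y(y_i)\,Q_{X|YU}(x_i|y_i,u_i),
  \qquad u_i=\big(i,f_n(y^n),y^{i-1}\big).
\end{equation}
By \eqref{eq:delta1}, therefore,
\begin{equation}\label{eq:cost}
  \KL(Q_{X^nY^n}\|\Pn)=n\Delta(Q_{XYU}).
\end{equation}
Given $(Y^n,X_i)$, the PMF of $X^{i-1}$ is
$\prod_{j<i}Q_{X|YU}(\cdot|Y_j,U_j)$, which is determined by $U_i$. Thus
\begin{equation}\label{eq:markov}
  \Info(X_i,Y_i;X^{i-1}\mid U_i)=0.
\end{equation}

Let $G\triangleq G_n(X^n|M)$ be the number of guesses, and let
$\hat X^n\triangleq\set G_n(G|M)$ be the successful guess. Then
\begin{align}
  \Entr(G)&\ge\Info(X^n,Y^n;G\mid M)\\
  &\stackrel{(a)}{=}\sum_{i=1}^n\Info(X_i,Y_i;G\mid U_i,X^{i-1})\\
  &\stackrel{(b)}{=}\sum_{i=1}^n\Info(X_i,Y_i;G,X^{i-1}\mid U_i)\\
  &\stackrel{(c)}{\ge}\sum_{i=1}^n\Info(X_i;\hat X_i\mid U_i)\\
  &\stackrel{(d)}{=}n\Info(X_T;\hat X_T\mid U_T)\\
  &\stackrel{(e)}{\ge}n\RD(Q_{X|U}),\label{eq:chain}
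\end{align}
where (a) is the chain rule; (b) follows from \eqref{eq:markov}; (c) holds
because $G$ and $U_i$ determine $\hat X_i$; (d) holds because $U_T$
determines $T$; and (e) follows from \eqref{eq:rd}, since
$\E[d(X_T,\hat X_T)]=\E[\bar d(X^n,\hat X^n)]\le D$.

It remains to relate $\Entr(G)$ to $\mu_n$. Writing $Q_G$ for the PMF of
$G$, Jensen's inequality gives
\begin{equation}\label{eq:harmonic}
  \Entr(G)-\E[\log G]=\E\left[\log\frac1{G\,Q_G(G)}\right]
  \le\log\sum_{k=1}^{|\hat{\set X}|^n}\frac1k
  \le\log\big(1+n\ln|\hat{\set X}|\big).
\end{equation}
Consequently,
\begin{align}
  \log\mu_n
  &\stackrel{(a)}{\ge}
    \log\E\left[G^\rho\,\frac{\Pn(X^n,Y^n)}{Q_{X^nY^n}(X^n,Y^n)}\right]\\
  &\stackrel{(b)}{\ge}\rho\E[\log G]-n\Delta(Q_{XYU})\\
  &\stackrel{(c)}{\ge}n\Big(\rho\RD(Q_{X|U})-\Delta(Q_{XYU})\Big)
    -\rho\log\big(1+n\ln|\hat{\set X}|\big),\label{eq:last}
\end{align}
where (a) restricts the sum defining $\mu_n$ to the support of
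$Q_{X^nY^n}$; (b) follows from Jensen's inequality and \eqref{eq:cost};
and (c) follows from \eqref{eq:chain} and \eqref{eq:harmonic}.

Inequality \eqref{eq:last} is trivial when $\Delta(Q_{XYU})$ is infinite.
So for every $Q_Y$ we have found an admissible $Q_{U|Y}$ such that
\eqref{eq:last} holds for every $Q_{X|YU}$. By \eqref{eq:theta}, this
proves \eqref{eq:converse}.
\end{IEEEproof}

\appendices

\section{}\label{app:list}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:list}]
Put $\kappa\triangleq(n+1)^{|\set A||\set B||\set C|}$. Draw the entries
of the list independently, giving $b^n$ a probability proportional to
$2^{-n\eH(b^n|c^n)}$. By \eqref{eq:kraft}, these weights sum to at most
$\kappa$.

Fix $(a^n,b^n)$, and write $I=\eI(a^n;b^n|c^n)$. All elements of
$\set T(b^n|a^n,c^n)$ have the same weight as $b^n$. By \eqref{eq:size},
each draw therefore lands in this set with probability at least
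\begin{equation}
  \kappa^{-1}2^{n\eH(b^n|a^n,c^n)}\cdot\kappa^{-1}2^{-n\eH(b^n|c^n)}
  =\kappa^{-2}2^{-nI}.
\end{equation}
Since $\lfloor2^{n(I+\epsilon)}\rfloor\ge2^{n(I+\epsilon)}/2$, the first
$\lfloor2^{n(I+\epsilon)}\rfloor$ draws all miss it with probability at
most $\exp(-2^{n\epsilon}/(2\kappa^2))$. This bound decays doubly
exponentially and does not depend on $c^n$, whereas there are only
$(|\set A||\set B|)^n$ pairs $(a^n,b^n)$. For large $n$, the union bound
thus shows that some realization of the list serves all pairs.
\end{IEEEproof}

\section{}\label{app:good}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:good}]
We use the following \emph{rounding}. Given a conditional PMF $W$ and a
sequence in which each letter $a$ occurs $N(a)$ times, round the numbers
$N(a)W(b|a)$ up or down to integers whose sum over $b$ is $N(a)$. Then
choose a second sequence so that each pair $(a,b)$ occurs that many times.
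If the lengths tend to infinity and the types of the given sequences tend
to $Q$, the resulting joint types tend to $QW$.

Suppose that the lemma fails for some $\epsilon$. Then there are lengths
$n_1<n_2<\cdots$ and sequences $\mathbf y_k\in\set Y^{n_k}$ such that no
sequence over $\{1,\ldots,k\}$ is good for $\mathbf y_k$. Along a
subsequence, the type of $\mathbf y_k$ tends to some $Q_Y$. By
\eqref{eq:theta}, there are a set $\set U=\{1,\ldots,k_0\}$ and a
$Q_{U|Y}$ with $\Info(Y;U)\le R$ such that
\begin{equation}\label{eq:choice}
  \rho\RD(Q_{X|U})<\Theta+\epsilon+\Delta(Q_{XYU})
  \qquad\text{for every }Q_{X|YU}.
\end{equation}

Rounding yields $\mathbf u_k\in\set U^{n_k}$ whose joint type with
$\mathbf y_k$ tends to $Q_YQ_{U|Y}$. For large $k$, the sequence
$\mathbf u_k$ takes values in $\{1,\ldots,k\}$ and satisfies
\eqref{eq:good1}, yet it is not good for $\mathbf y_k$. Hence there is an
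$\mathbf x_k$ such that $(\mathbf x_k,\mathbf y_k)$ has positive
probability and
\begin{equation}\label{eq:bad}
  \rho\,\eI(\mathbf x_k;\hat{\mathbf x}|\mathbf u_k)
  >\Theta+\epsilon+\eD(\mathbf x_k,\mathbf y_k,\mathbf u_k)
  \qquad\text{whenever }\bar d(\mathbf x_k,\hat{\mathbf x})\le D.
\end{equation}
Along a further subsequence, the joint type of
$(\mathbf x_k,\mathbf y_k,\mathbf u_k)$ tends to a PMF of the form
$Q_{XYU}=Q_YQ_{U|Y}Q_{X|YU}$. By the continuity noted after
\eqref{eq:delta2}, $\eD(\mathbf x_k,\mathbf y_k,\mathbf u_k)$ tends to
$\Delta(Q_{XYU})$.

Let $Q_{\hat X|XU}$ attain the minimum in \eqref{eq:rd} for this PMF.
Rounding yields $\hat{\mathbf x}_k$ such that the joint type of
$(\mathbf x_k,\mathbf u_k,\hat{\mathbf x}_k)$ tends to
$Q_{XU}Q_{\hat X|XU}$. In particular, the total distortion between
$\mathbf x_k$ and $\hat{\mathbf x}_k$ is at most $n_kD+o(n_k)$. As long as
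it exceeds $n_kD$, some coordinate has distortion above $D$. By
\eqref{eq:feasible}, we can change $\hat{\mathbf x}_k$ there so that this
coordinate has distortion at most $D$. Each change lowers the total by at
least
\begin{equation}
  \min\big\{d(x,\hat x)-D\colon d(x,\hat x)>D\big\},
\end{equation}
a positive constant. After $o(n_k)$ changes we therefore have
$\bar d(\mathbf x_k,\hat{\mathbf x}_k)\le D$, and the limiting joint type
is unaffected.

Substituting $\hat{\mathbf x}_k$ in \eqref{eq:bad} and letting
$k\to\infty$ gives
$\rho\RD(Q_{X|U})\ge\Theta+\epsilon+\Delta(Q_{XYU})$, which contradicts
\eqref{eq:choice}.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{GLMP}
R.~Graczyk, A.~Lapidoth, N.~Merhav, and C.~Pfister, ``Guessing based on
compressed side information,'' \emph{IEEE Trans. Inf. Theory}, vol.~68,
no.~7, pp.~4244--4256, 2022; arXiv:2106.13341.

\bibitem{Massey}
J.~L. Massey, ``Guessing and entropy,'' in \emph{Proc. IEEE Int. Symp.
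Inf. Theory}, 1994, p.~204.

\bibitem{Arikan}
E.~Ar{\i}kan, ``An inequality on guessing and its application to
sequential decoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, no.~1,
pp.~99--105, 1996.

\bibitem{ArikanMerhav}
E.~Ar{\i}kan and N.~Merhav, ``Guessing subject to distortion,''
\emph{IEEE Trans. Inf. Theory}, vol.~44, no.~3, pp.~1041--1056, 1998.

\bibitem{GraLap}
R.~Graczyk and A.~Lapidoth, ``Variations on the guessing problem,'' in
\emph{Proc. IEEE Int. Symp. Inf. Theory}, 2018, pp.~231--235.

\bibitem{Berger}
T.~Berger, \emph{Rate Distortion Theory: A Mathematical Basis for Data
Compression}. Prentice-Hall, 1971.

\bibitem{CK}
I.~Csisz\'ar and J.~K\"orner, \emph{Information Theory: Coding Theorems
for Discrete Memoryless Systems}, 2nd~ed. Cambridge University Press,
2011.

\bibitem{MerhavCohen}
N.~Merhav and A.~Cohen, ``Universal randomized guessing with application
to asynchronous decentralized brute-force attacks,'' \emph{IEEE Trans.
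Inf. Theory}, vol.~66, no.~1, pp.~114--129, 2020.

\bibitem{CohenMerhav}
A.~Cohen and N.~Merhav, ``Universal randomized guessing subject to
distortion,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~12, 2022.

\bibitem{MahmoodWagner}
A.~Mahmood and A.~B. Wagner, ``Lossy compression with universal
distortion,'' arXiv:2110.07022, 2021.

\bibitem{BHL}
A.~Bracher, E.~Hof, and A.~Lapidoth, ``Guessing attacks on
distributed-storage systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~65,
no.~11, pp.~6975--6998, 2019.

\bibitem{Wyner}
A.~D. Wyner, ``On source coding with side information at the decoder,''
\emph{IEEE Trans. Inf. Theory}, vol.~21, no.~3, pp.~294--300, 1975.

\bibitem{AhlswedeKorner}
R.~Ahlswede and J.~K\"orner, ``Source coding with side information and a
converse for degraded broadcast channels,'' \emph{IEEE Trans. Inf.
Theory}, vol.~21, no.~6, pp.~629--637, 1975.

\bibitem{WuJoudeh}
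H.~Wu and H.~Joudeh, ``Exponential error bounds for information
bottleneck source coding problems,'' arXiv:2510.08364, 2025.

\end{thebibliography}

\end{document}
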